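\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
\textbf{A SHORT PROOF OF WELL-POSEDNESS FOR A HIGHER-ORDER\\ BENJAMIN-ONO-SCHR\"ODINGER SYSTEM IN THE ENERGY SPACE}
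\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Santana recently proved that the system
\[
\begin{cases}
\partial_tr-a\partial_x^3r-b\cH\partial_x^2r=cr\partial_xr-d\partial_x(r\cH\partial_xr+\cH(r\partial_xr))+\beta\partial_x(|q|^2),\\
i\partial_tq-\alpha\partial_x^2q=-\beta qr
\end{cases}
\]
is locally well-posed in $H^s(\R)\times H^{s'}(\R)$ for $s\ge1$ and $s\le s'\le s+1$. We give a short proof of the full theorem by a contraction argument. Tao's gauge is used to construct the solutions of a linear skew-adjoint equation, and dispersion enters only through the Kato smoothing and maximal function estimates. The proof needs no modified energy, no parabolic regularization, no rescaling and no bilinear estimate in Bourgain spaces.
\end{abstract}

\section{Introduction}

This paper concerns the initial value problem (IVP) for the \textbf{higher-order Benjamin-Ono-Schr\"odinger (HBOS) system}
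\begin{equation}\label{HBOS}
\begin{cases}
\partial_tr-a\partial_x^3r-b\cH\partial_x^2r=cr\partial_xr-d\partial_x(r\cH\partial_xr+\cH(r\partial_xr))+\beta\partial_x(|q|^2),\\
i\partial_tq-\alpha\partial_x^2q=-\beta qr,\\
(r,q)|_{t=0}=(r_0,q_0)
\end{cases}
\end{equation}
on the real line. Here $r$ is real, $q$ is complex, $\cH$ is the Hilbert transform, $a\neq0$ and $b,c,d,\alpha,\beta>0$. Kairzhan, Kennedy and Sulem \cite{KKS} obtained it as a reduced model for a long internal wave $r$ interacting with a surface wave packet of envelope $q$.

The difficulty lies in the quadratic terms with two derivatives. Already for $q=0$ they prevent the flow map from being $C^2$ in any $H^s(\R)$, as Pilod showed in \cite{P}. The space $H^1\times H^1$ is singled out by the conserved quantities
\begin{equation}\label{conserved}
\begin{gathered}
I_1=\int\Big(\frac a2r_x^2-\alpha|q_x|^2-\frac b2r\cH r_x-\frac c6r^3+\frac d2r^2\cH r_x-\beta r|q|^2\Big)dx,\\
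I_2=\int|q|^2dx,\qquad I_3=\frac12\int r^2dx+\im\int\bar qq_x\,dx.
\end{gathered}
\end{equation}

A related model, without third-order dispersion, is the extended Schr\"odinger-Benjamin-Ono system. Linares, Mendez and Pilod \cite{LMP} proved its local well-posedness in $H^{s+1/2}\times H^s$ for $s>5/4$. Dai and Forlano \cite{DF} lowered this to $s\ge0$, using a gauge transformation and the spaces $U^2$ and $V^2$.

For $q=0$, \eqref{HBOS} is the higher-order Benjamin-Ono equation. Linares, Pilod and Ponce \cite{LPP} solved it in $H^s$ for $s\ge2$. Molinet and Pilod \cite{MP} reached $H^1$ by combining Tao's gauge \cite{T} with bilinear estimates in Bourgain spaces. For the third-order equation of the Benjamin-Ono hierarchy, Wan \cite{W} reached $L^2$. He starts from the solutions of \cite{MP} and adapts the normal form and frequency-localized gauges of Ifrim and Tataru \cite{IT}.

The coupled system was solved in weighted spaces in \cite{KKS}, and in the energy space by Santana \cite{S}. That proof first constructs smooth solutions by modified energies and parabolic regularization. It then passes to $H^1\times H^1$ by means of the bilinear estimates of \cite{MP} and a new one for the coupling term. We know of no other proof.

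To state Santana's theorem, put $A=2d/(3a)$. Given a solution $(r,q)$, let $F$ be the real function, unique up to a constant, such that
\begin{equation}\label{defF}
F_x=Ar,\qquad F_t=A\Big(ar_{xx}+b\cH r_x+\frac c2r^2-d\big(r\cH r_x+\cH(rr_x)\big)+\beta|q|^2\Big).
\end{equation}
The remaining notation is defined in Section \ref{sec2}.

\begin{theorem}\label{main}
Let $s\ge1$, $s\le s'\le s+1$ and $R>0$. There is $T=T(s,R)>0$ such that, for every $(r_0,q_0)\in H^s\times H^{s'}$ with $\|(r_0,q_0)\|_{H^1\times H^1}\le R$, the IVP \eqref{HBOS} has exactly one solution with
\begin{align}
&(r,q)\in C([0,T];H^s\times H^{s'}),\label{c1}\\
&r\in L^4_TW^{s,4}_x\cap L^2_xL^\infty_T\cap X_T^{s-2\theta,\theta}\quad(0\le\theta\le1),\qquad q\in L^2_xL^\infty_T\cap Y^{s,1}_T,\label{c2}\\
&w=\partial_xP_{+hi}(e^{iF})\in X_T^{s,\frac12,1}.\label{c3}
\end{align}
On this set of data, the flow map is continuous from $H^s\times H^{s'}$ to $C([0,T];H^s\times H^{s'})$.
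\end{theorem}

This contains the main result of \cite{S}, Theorem 1.1 there, in which $T$ depends on the larger norm of $H^1\times H^{s'-s+1}$. As in \cite{S}, the conservation laws give a global consequence.

\begin{theorem}\label{global}
Let $a<0$. There is $\kappa_0>0$ such that, if $\|(r_0,q_0)\|_{H^1\times H^1}\le\kappa_0$, the solution of Theorem \ref{main} extends to an element of $C(\R;H^s\times H^{s'})\cap L^\infty(\R;H^1\times H^1)$.
\end{theorem}

\begin{remark}
The corollary \cite[Theorem 1.2]{S} is stated with $C_b(\R;H^s\times H^s)$. We claim a bound uniform in time only for the $H^1\times H^1$ norm, which is also the only norm bounded in the proof given there. The last term of $I_3$ has the opposite sign in \cite{S}; our sign is checked in Subsection \ref{ssglobal}.
\end{remark}

The proof of Theorem \ref{main} rests on three observations. Write $\rho=Ar$.

First, on positive frequencies the two-derivative nonlinearity is exactly $P_+S_\rho P_+\rho$, where $S_\rho=3ia\,\partial_x\rho\,\partial_x$ is skew-adjoint. Once the coefficient $\rho$ is frozen, uniqueness for the resulting linear equation follows from the conservation of the $L^2$ norm.

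Second, conjugation by $e^{iF}$ removes $S_\rho$ and leaves first-order terms of KdV type. The gauge does not commute with $P_+$, but the commutator gains one derivative, and $S_\rho$ is harmless on functions with an extra derivative. We can therefore \emph{construct} the solution of the linear equation in the form $P_{+hi}(e^{-iF}v)+\ell$, with $v$ and a smoother function $\ell$ given by Duhamel's formula. No smooth solution is needed beforehand. The equation for $w$, which is the reason for Bourgain spaces in \cite{MP,S}, is never estimated at top regularity, and \eqref{c3} is read off at the end.

Third, the coupling $\partial_x(|q|^2)$ disappears when a multiple of $(1-\partial_x^2)^{-1}|q|^2$ is subtracted from $\rho$.

The closest method we know is that of Hirayama, Kinoshita and Okamoto \cite{HKO}. They treat $u_t+\frac13u_{xxx}=c_1uu_{xx}+c_2u_x^2$ with a gauge and the Strichartz, smoothing and maximal function estimates, also without Bourgain spaces. Their equation has no Hilbert transform, their data have bounded primitives, and their contraction takes place in $H^2$, with $H^1$ reached by approximation. Here the ansatz above deals with the projections and gives a contraction directly in $H^1$.

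Several other ingredients are borrowed. The gauge is due to Tao \cite{T}, and the value of $A$ is that of \cite{MP}. The pairing of Kato smoothing with a maximal function is due to Kenig, Ponce and Vega \cite{KPV1,KPV2}. Writing the equation on the range of $P_+$ is familiar from the Lax pair of the Benjamin-Ono equation; see \cite{KLV}. The commutator gain is the smoothing property of Hankel operators, used with Tao's gauge in \cite{GKT,DF} among others. The correction by $(1-\partial_x^2)^{-1}|q|^2$ is the normal form behind one term of the modified energy in \cite{S}. Our Fourier weight is a simple form of the frequency envelopes of \cite{T}, and the continuity argument is of Bona-Smith type \cite{BS}, as in \cite{MP,S}. Apart from textbook facts, every estimate we use is proved below.

Section \ref{sec2} contains the notation and the linear and product estimates. Section \ref{sec3} solves the equations with a frozen coefficient. Section \ref{sec4} proves Theorems \ref{main} and \ref{global}.

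\section{Notations and preliminaries}\label{sec2}

\subsection{Notations}

Let $P_\pm$ be the projections onto $\pm\xi>0$. Thus $\cH=-i(P_+-P_-)$, and $f=2\re P_+f$ for real $f$. Fix an even function $\eta\in C_0^\infty([-2,2])$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. The letters $N,N',L$ range over $\{1,2,4,\dots\}$. Let $P_{\le N}$ have symbol $\eta(\xi/N)$, and set
\[
P_1=P_{\le1},\qquad P_N=P_{\le N}-P_{\le N/2}\quad(N\ge2),\qquad \Pi=P_{+hi}=P_+(1-P_1).
\]
We also put $P_{\gtrsim N}=\sum_{N'\ge N/8}P_{N'}$ and $P_{\ll N}=1-P_{\gtrsim N}$, so that $P_{\ll N}=0$ for $N\le8$. Inspection of the Fourier supports gives
\begin{align}
P_N(fg)&=P_N(f\,P_{\gtrsim N}g)+P_N(P_{\gtrsim N}f\,P_{\ll N}g),\label{para}\\
P_NP_\pm(fg)&=P_NP_\pm(g\,P_{\gtrsim N}f)\qquad\text{if }\operatorname{supp}\hat g\subset\{\pm\xi\le2\}.\label{sep}
\end{align}

Let $\omega(\xi)=b\xi|\xi|-a\xi^3$, and let $V(t)$ and $U(t)$ have symbols $e^{it\omega(\xi)}$ and $e^{it\alpha\xi^2}$. The operators
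\[
\cL=\partial_t-a\partial_x^3-b\cH\partial_x^2,\qquad \cL_+=\partial_t-a\partial_x^3+ib\partial_x^2
\]
agree on functions with positive frequencies.

Throughout, $0<T\le1$. Implicit constants depend only on $s$, on the coefficients of \eqref{HBOS} and on any displayed subscript. The condition $T\le T(B)$ means that $T$ is small in terms of $B$, $s$ and the coefficients. For two objects $f_1,f_2$ we write $\delta f=f_1-f_2$.

\subsection{Function spaces}

The Bourgain norms in Theorem \ref{main} are
\[
\|f\|_{X^{\sigma,\theta}}=\|\langle\xi\rangle^\sigma\langle\tau-\omega(\xi)\rangle^\theta\hat f\|_{L^2},\qquad
\|f\|_{X^{\sigma,\frac12,1}}^2=\sum_NN^{2\sigma}\Big(\sum_LL^{\frac12}\|P_NQ_Lf\|_{L^2}\Big)^2,
\]
where $Q_L$ is the dyadic decomposition in $\tau-\omega(\xi)$. The space $Y^{\sigma,\theta}$ is defined like $X^{\sigma,\theta}$, with $\alpha\xi^2$ in place of $\omega$. A subscript $T$ denotes restriction to $[0,T]$. These spaces appear only in Subsections \ref{ssreg} and \ref{ssuniq}.

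To treat all $s$ at once, we use the weight $\mu(\xi)=1+\varepsilon|\xi|^{s-1}$, with $0<\varepsilon\le1$, and the norms
\[
\|f\|_{H^\sigma_\mu}=\|\mu\langle\xi\rangle^\sigma\hat f\|_{L^2},\qquad
\|m\|_{Z^\sigma}=\|m\|_{L^\infty}+\|m_x\|_{H^{\sigma-1}_\mu}.
\]
As a set, $H^1_\mu=H^s$, but $\|f\|_{H^1_\mu}\to\|f\|_{H^1}$ as $\varepsilon\to0$. \emph{No implicit constant depends on $\varepsilon$.} Since $\mu(N)\lesssim\mu(N')$ for $N'\ge N/8$, Young's inequality for sequences gives
\begin{equation}\label{schur}
\sum_N\mu(N)^2N^{2\sigma}\Big(\sum_{N'\ge N/8}|\gamma_{N'}|\Big)^2\lesssim\sum_N\mu(N)^2N^{2\sigma}|\gamma_N|^2,\qquad1\le\sigma\le2.
\end{equation}

The maximal function space and the Kato smoothing space are
\[
\cM=L^2_xL^\infty_T\cap L^\infty_{x,T},\qquad\cK=L^\infty_xL^2_T+L^2_{x,T}.
\]
By H\"older's inequality,
\begin{equation}\label{holder}
\|fg\|_{L^2_{x,T}}\le\|f\|_\cM\|g\|_\cK.
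\end{equation}
Multiplication by a bounded function and convolution in $x$ with an integrable kernel are bounded on $\cM$ and $\cK$. Recall that a symbol in $H^1(\R)$ has an integrable kernel. Hence, by scaling, $P_{\le N}$, $P_N$ and $P_N\Pi$ have norm $O(1)$ on both spaces, while $P_{\le N}\partial_x$ and $P_{\le N}P_\pm\partial_x$ have norm $O(N)$. Put
\[
\|f\|_{\cK_\mu}^2=\sum_N\mu(N)^2N^4\|P_Nf\|_\cK^2 .
\]
Then $\Pi$ is bounded on $\cK_\mu$, and $\|f\|_{\cK_\mu}\lesssim\|f\|_{L^2_TH^2_\mu}$. Our Banach spaces for $q$, for $r$ and for the source terms are
\[
\cQ^\sigma=C([0,T];H^\sigma_\mu)\cap L^2_xL^\infty_T\quad(1\le\sigma\le2),\qquad\cR=\cQ^1\cap\cK_\mu,\qquad\cN=L^2_TH^1_\mu.
\]
We abbreviate $\cQ=\cQ^1$ and note that $\cR\subset\cQ\subset\cM$.

\subsection{Linear estimates}

The following estimates go back to \cite{KPV1,KPV2}.

\begin{lemma}
For $\phi\in L^2$,
\begin{equation}\label{free}
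\|P_NV(t)\phi\|_\cK\lesssim N^{-1}\|P_N\phi\|_{L^2},\qquad
\|P_NV(t)\phi\|_\cM+\|P_NU(t)\phi\|_\cM\lesssim N^{\frac34}\|P_N\phi\|_{L^2}.
\end{equation}
Consequently, for $f,q\in C([0,T];L^2)$ and $1\le\sigma\le2$,
\begin{align}
\|f\|_\cR&\lesssim\|f(0)\|_{H^1_\mu}+T^{\frac12}\|\cL f\|_\cN,\label{linR}\\
\|q\|_{\cQ^\sigma}&\lesssim\|q(0)\|_{H^\sigma_\mu}+T^{\frac12}\|iq_t-\alpha q_{xx}\|_{L^2_TH^\sigma_\mu},\label{linQ}\\
\|f\|_{L^4_TW^{s,4}_x}&\lesssim\|f(0)\|_{H^s}+\|\cL f\|_{L^2_TH^s}.\label{lin4}
\end{align}
\end{lemma}

\begin{proof}
The $L^\infty_{x,T}$ bounds follow from Bernstein's inequality. For bounded $N$, the rest of \eqref{free} follows from $L^2_{x,T}\subset\cK$ and $\sup_t|f|\le|f(0)|+\int_0^T|f_t|\,dt$. So let $N$ be large. Let $\varphi$ be $\omega$ or $\alpha\xi^2$, of degree $n=3$ or $2$. Then $|\varphi'|\sim N^{n-1}$ and $|\varphi''|\sim N^{n-2}$ where $|\xi|\sim N$. On each half-line, the substitution $\tau=\omega(\xi)$ and Plancherel's theorem in $t$ give the first bound, in $L^\infty_xL^2_T$.

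For the second, take $\chi\in C_0^\infty(\R\setminus\{0\})$ real and equal to $1$ for $\frac12\le|\xi|\le2$. Let $k(x,t)=\int e^{i(x\xi+t\varphi(\xi))}\chi(\xi/N)^2d\xi$, with $|t|\le1$. If $|x|\ge C|t|N^{n-1}$ with $C$ large, two integrations by parts give $|k|\lesssim N(1+N|x|)^{-2}$. Otherwise $|x|\le CN^{n-1}$, and van der Corput's lemma gives $|k|\lesssim(|t|N^{n-2})^{-1/2}\lesssim(N/|x|)^{1/2}$. Thus $\|\sup_t|k|\|_{L^1_x}\lesssim N^{n/2}$. The $TT^*$ argument now gives the $L^2_xL^\infty_T$ bound, with constant $N^{n/4}$.

By \eqref{holder} and \eqref{free}, we also have $\|P_NV(t)\phi\|_{L^4_{x,T}}\lesssim N^{-1/8}\|P_N\phi\|_{L^2}$. Duhamel's formula, Minkowski's inequality and summation in $N$ yield \eqref{linR}--\eqref{lin4}.
\end{proof}

\subsection{Product and commutator estimates}

We begin with estimates at a fixed time.

\begin{lemma}\label{fixed}
Let $\sigma\in\{1,2\}$.
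\begin{itemize}
\item[(a)] $\|mf\|_{H^\sigma_\mu}\lesssim\|m\|_{L^\infty}\|f\|_{H^\sigma_\mu}+\|m_x\|_{H^{\sigma-1}_\mu}\|f\|_{L^\infty}\lesssim\|m\|_{Z^\sigma}\|f\|_{H^\sigma_\mu}$. In particular, $H^1_\mu$ is an algebra. Also, $\|fg\|_{H^0_\mu}\lesssim\|f\|_{H^1_\mu}\|g\|_{H^0_\mu}$.
\item[(b)] If $\operatorname{supp}\hat f\subset\{\pm\xi\le2\}$, then $\|P_\pm(mf)\|_{H^2_\mu}\lesssim\|m\|_{Z^2}\|f\|_{H^1}$.
\item[(c)] If $F$ is real and $\|F_x\|_{H^1_\mu}\le B$, then $\|e^{iF}\|_{Z^2}\lesssim_B1$. For two such functions, $\|\delta(e^{iF})\|_{H^\sigma_\mu}\lesssim_B\|\delta F\|_{H^\sigma_\mu}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{para}, $\|P_N(mf)\|_{L^2}\lesssim\|m\|_{L^\infty}\|P_{\gtrsim N}f\|_{L^2}+\|P_{\gtrsim N}m\|_{L^2}\|f\|_{L^\infty}$, and the last term is absent for $N\le8$. Summing with \eqref{schur} gives the first claim in (a). The last claim follows from $\mu(\xi_1+\xi_2)\lesssim\mu(\xi_1)\mu(\xi_2)$ and $\|\mu\hat f\|_{L^1}\lesssim\|f\|_{H^1_\mu}$.

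For (b), bound $\|P_NP_\pm(mf)\|_{L^2}$ by $\|m\|_{L^\infty}\|f\|_{L^2}$ if $N\le8$. If $N\ge16$, use \eqref{sep} to bound it by $\|P_{\gtrsim N}m\|_{L^2}\|f\|_{L^\infty}$. Then sum with \eqref{schur}.

For (c), we may assume by mollification that $F_x\in H^\infty$. Let $E=e^{iF}$, so that $E_x=iEF_x$ and $\|E_x\|_{L^2}\le B$. Apply (a) and split the frequencies at $|\xi|=\lambda\ge1$:
\[
\|E_x\|_{H^1_\mu}\lesssim B+B\|E_x\|_{H^0_\mu}\lesssim B+B\lambda^{-1}\|E_x\|_{H^1_\mu}+B^2\lambda^{s-1}.
\]
Taking $\lambda$ large in terms of $B$ proves the first bound. The second follows from it, from (a) and from the formula $\delta(e^{iF})=i\,\delta F\int_0^1e^{i(F_2+\theta\delta F)}d\theta$.
\end{proof}

In space-time, a product gains one derivative.

\begin{lemma}\label{prod}
Let $\Lambda\in\{\partial_x,P_+\partial_x,P_-\partial_x\}$ and $1\le\sigma\le2$.
\begin{itemize}
\item[(a)] $\|f\Lambda g\|_\cN+\|fg\|_{L^2_TH^2_\mu}\lesssim\|f\|_\cR\|g\|_\cR$.
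\item[(b)] $\|fq\|_{L^2_TH^\sigma_\mu}\lesssim\|f\|_\cR\|q\|_{\cQ^\sigma}$.
\item[(c)] If $g$ has spatial frequencies in $\{\xi\le2\}$, then $\|P_+(fg)\|_{L^2_TH^2_\mu}\lesssim\|f\|_\cR\|g\|_\cM$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{para}, \eqref{sep} and \eqref{holder}, we have in the three cases
\begin{align*}
\|P_N(f\Lambda g)\|_{L^2_{x,T}}&\lesssim\|f\|_\cM\sum_{N'\ge N/8}N'\|P_{N'}g\|_\cK+N\|g\|_\cM\|P_{\gtrsim N}f\|_\cK,\\
\|P_N(fq)\|_{L^2_{x,T}}&\lesssim\|f\|_{L^\infty_{x,T}}\|P_{\gtrsim N}q\|_{L^2_{x,T}}+\|q\|_\cM\|P_{\gtrsim N}f\|_\cK,\\
\|P_NP_+(fg)\|_{L^2_{x,T}}&\lesssim\|g\|_\cM\|P_{\gtrsim N}f\|_\cK.
\end{align*}
Sum with \eqref{schur}. The bound on $fg$ in (a) follows from the bounds on $fg_x$ and $gf_x$.
\end{proof}

The last lemma describes multiplication by a gauge factor. Set $\|m\|_*=\|m\|_{L^\infty_TZ^1}+\|m_x\|_\cN$.

\begin{lemma}\label{mult}
Let $m\in C([0,T];Z^2)$, $v=P_+v\in\cR$ and $y=(1-\Pi)(mv)$. Then
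\[
\|mv\|_\cR+\|y\|_\cR\lesssim\|m\|_*\|v\|_\cR,\qquad
\|y\|_{L^\infty_TH^2_\mu}+\|y_x\|_\cM\lesssim\|m\|_{L^\infty_TZ^2}\|v\|_\cR.
\]
\end{lemma}

\begin{proof}
The $L^\infty_TH^1_\mu$ bounds follow from Lemma \ref{fixed}(a). The $L^\infty_TH^2_\mu$ bound follows from Lemma \ref{fixed}(b), because $1-\Pi=P_-+P_+P_1$. Next, \eqref{para} gives
\[
\|P_N(mv)\|_\cK\lesssim\|m\|_{L^\infty_{x,T}}\|P_{\gtrsim N}v\|_\cK+\|P_{\gtrsim N}m\|_{L^2_{x,T}}\|v\|_{L^\infty_{x,T}},
\]
where the last term is absent for $N\le8$. Hence
\begin{equation}\label{multK}
\|mv\|_{\cK_\mu}+\|y\|_{\cK_\mu}\lesssim\|m\|_*\big(\|v\|_{\cK_\mu}+\|v\|_{L^\infty_{x,T}}\big).
\end{equation}
The bound on $\|mv\|_\cM$ is immediate. Finally, $P_N(1-\Pi)=P_NP_-$ for $N\ge16$. So \eqref{sep} and Bernstein's inequality give, for all $N$ and $\sigma=1,2$,
\[
\|P_Ny\|_\cM\lesssim\|P_{\gtrsim N}m\|_{L^\infty_{x,T}}\|v\|_\cM\lesssim N^{\frac12-\sigma}\|m\|_{L^\infty_TZ^\sigma}\|v\|_\cM.
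\]
Summation in $N$ bounds $\|y\|_\cM$ when $\sigma=1$ and $\|y_x\|_\cM$ when $\sigma=2$.
\end{proof}

\section{Estimates for the equations with a frozen coefficient}\label{sec3}

Put $\rho=Ar$, $c_1=c/(2A)$ and $c_2=A\beta$. Since $d/A=3a/2$ and
\[
P_+\big(\rho\cH\rho_x+\cH(\rho\rho_x)\big)=-2iP_+(\rho P_+\rho_x),
\]
the system \eqref{HBOS} is equivalent to
\begin{align}
\cL\rho&=\partial_x\Phi(\rho,\rho,q),\label{eqrho}\\
iq_t-\alpha q_{xx}&=-\beta A^{-1}\rho q,\label{eqq}
\end{align}
where
\[
\Phi(\rho,\tilde\rho,q)=2\re P_+(3ia\rho P_+\tilde\rho_x)+c_1\rho^2+c_2|q|^2.
\]
Lemmas \ref{fixed}(a) and \ref{prod}(a) give
\begin{equation}\label{Phi}
\|\Phi(\rho,\tilde\rho,q)\|_\cN\lesssim\|\rho\|_\cR\|\tilde\rho\|_\cR+\|\rho\|_\cR^2+\|q\|_{L^\infty_TH^1_\mu}^2,
\end{equation}
and the corresponding bound for differences. We write $S_\rho u=3ia\,\partial_x(\rho u_x)$. In the rest of this section, $\rho\in\cR$ is a given real function.

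\subsection{The Schr\"odinger equation and the coupling term}

\begin{lemma}\label{schr}
Let $\|\rho\|_\cR\le B$, $T\le T(B)$, $1\le\sigma\le2$ and $q_0\in H^\sigma_\mu$. Then \eqref{eqq} has a unique solution $q\in C([0,T];L^2)$ with $q(0)=q_0$. It satisfies the first bound below, and two such solutions satisfy the second:
\[
\|q\|_{\cQ^\sigma}\lesssim\|q_0\|_{H^\sigma_\mu},\qquad
\|\delta q\|_{\cQ^\sigma}\lesssim\|\delta q_0\|_{H^\sigma_\mu}+T^{\frac12}\|\delta\rho\|_\cR\|q_{0,2}\|_{H^\sigma_\mu}.
\]
\end{lemma}

\begin{proof}
By \eqref{linQ} and Lemma \ref{prod}(b), the Duhamel term is a linear operator on $\cQ^\sigma$ of norm $O(T^{1/2}B)$. This gives existence and both bounds. Uniqueness follows from Gronwall's inequality, since $\rho$ is bounded.
\end{proof}

For this solution $q$, define
\[
p=\frac{c_2}a(1-\partial_x^2)^{-1}|q|^2.
\]
Since $\rho$ is real, $\partial_t|q|^2=2\alpha\,\partial_x\im(\bar qq_x)$. Also, $-ap_{xxx}=c_2\partial_x|q|^2-ap_x$. Therefore
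\[
\cL p=c_2\partial_x|q|^2+\zeta,\qquad \zeta=\frac{2\alpha c_2}a(1-\partial_x^2)^{-1}\partial_x\im(\bar qq_x)-ap_x-b\cH p_{xx}.
\]
It follows that a real function $\tilde\rho\in C([0,T];H^1)$ solves $\cL\tilde\rho=\partial_x\Phi(\rho,\tilde\rho,q)$ if and only if $u=P_+(\tilde\rho-p)$ solves
\begin{equation}\label{equ}
\cL u=P_+(S_\rho u+f),
\end{equation}
with
\begin{equation}\label{deff}
f=S_\rho P_+p+c_1\partial_x(\rho^2)-\zeta.
\end{equation}

\begin{lemma}\label{source}
Let $\|\rho\|_\cR,\|q\|_\cQ\le B$. Then $\|p\|_{L^\infty_TH^3_\mu}+\|p\|_\cR+\|P_+p_x\|_\cR+\|f\|_\cN\lesssim_B1$, and
\[
\|\delta p\|_\cR\lesssim_B\|\delta q\|_\cQ,\qquad\|\delta f\|_\cN\lesssim_B\|\delta\rho\|_\cR+\|\delta q\|_\cQ.
\]
\end{lemma}

\begin{proof}
Lemma \ref{fixed}(a) bounds $p$ in $C([0,T];H^3_\mu)$ and $\zeta$ in $L^\infty_TH^1_\mu$. The operators $(1-\partial_x^2)^{-1}$ and $(1-\partial_x^2)^{-1}P_+\partial_x$ have symbols in $H^1(\R)$, and $|q|^2\in\cM$. Hence $p$ and $P_+p_x$ are bounded in $\cM$, and so in $\cR$. Lemma \ref{prod}(a) then bounds $f$. All terms are multilinear, so the same estimates apply to differences.
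\end{proof}

\subsection{Gauge transformation}

\begin{definition}
A pair of real functions $(\rho,h)\in\cR\times\cN$ is \emph{admissible} if $\cL\rho=\partial_xh$. Its \emph{size} is $\|\rho\|_\cR+\|h\|_\cN$. Given a real primitive $F_0$ of $\rho(0)$, its \emph{phase} is
\[
F(t)=F_0+\int_0^t(a\rho_{xx}+b\cH\rho_x+h)\,dt'.
\]
\end{definition}

We have $F_x=\rho$. Since $F-F_0\in C([0,T];H^{-1})$, it follows that $F-F_0\in C([0,T];H^2_\mu)$. By Lemma \ref{fixed}(c), $E=e^{iF}$ lies in $C([0,T];Z^2)$, with a norm controlled by $\|\rho\|_\cR$. For a solution of \eqref{eqrho} and $h=\Phi(\rho,\rho,q)$, the phase is the function in \eqref{defF}.

From $E_{xx}=(i\rho_x-\rho^2)E$, $E_{xxx}=(i\rho_{xx}-3\rho\rho_x-i\rho^3)E$ and $i\cH-1=-2P_-$, we get
\begin{equation}\label{eqE}
\cL_+E=\nu E,\qquad\nu=ih-2bP_-\rho_x+3a\rho\rho_x+ia\rho^3-ib\rho^2.
\end{equation}
The Leibniz rule gives $\cL_+(Ez)=E\cL_+z+z\cL_+E-3a\partial_x(E_xz_x)+2ibE_xz_x$. Substituting $E_x=i\rho E$, we obtain for $z=\bar Ev$ the gauge identity
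\begin{equation}\label{gauge}
\cL_+z=S_\rho z-\cB z+\bar E\cL_+v,\qquad\cB z=(3a\rho^2-2b\rho)z_x+\nu z.
\end{equation}
Both identities hold in the sense of distributions when $v\in C([0,T];H^1)$ and $\cL_+v\in L^2_TH^1$. To see this, mollify $F$ and $v$ in $x$ and pass to the limit in each term. The operator $\cB$ is of first order. For a pair of size at most $B$, Lemma \ref{prod}(a) and the algebra property give
\begin{equation}\label{B}
\|\cB z\|_\cN\lesssim_B\|z\|_\cR.
\end{equation}

\subsection{The linear equation for the long wave}

The next proposition is the core of the proof.

\begin{prop}\label{key}
Let $(\rho,h)$ be admissible of size at most $B$, with phase $F$, and let $T\le T(B)$. For any $u_0\in H^1_\mu$ and $f\in\cN$, equation \eqref{equ} has a unique solution $u=P_+u\in C([0,T];H^1)$ with $u(0)=P_+u_0$. It has the following properties.
\begin{itemize}
\item[(i)] $\|u\|_\cR\lesssim_B\|u_0\|_{H^1_\mu}+T^{\frac12}\|f\|_\cN$.
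\item[(ii)] There is $v=P_+v\in\cR$ such that $\cL v\in\cN$ and $u-e^{-iF}v\in L^\infty_TH^2_\mu$.
\item[(iii)] Consider two such problems, with $\|u_{0,j}\|_{H^1_\mu},\|f_j\|_\cN\le B$ and $\delta F_0\in H^2_\mu$. Then
\[
\|\delta u\|_\cR\lesssim_BD_0+T^{\frac12}D,
\]
where $D_0=\|\delta F_0\|_{H^2_\mu}+\|\delta u_0\|_{H^1_\mu}$ and $D=\|\delta\rho\|_\cR+\|\delta h\|_\cN+\|\delta f\|_\cN$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Uniqueness.} If $f=0$, then $V(-t)u\in C([0,T];H^1)\cap C^1([0,T];H^{-1})$. Therefore
\[
\frac d{dt}\|u\|_{L^2}^2=2\re\langle S_\rho u,u\rangle=-2\re\Big(3ia\int\rho|u_x|^2dx\Big)=0.
\]

\emph{Existence.} At each time, define the operator
\[
\Theta g=P_+g-\Pi\big(\bar EP_+(Eg)\big)=P_+P_1g+\Pi\big(\bar EP_-(Eg)\big).
\]
The second formula and Lemma \ref{fixed} show that it gains a derivative: $\|\Theta g\|_{H^2_\mu}\lesssim_B\|g\|_{H^1_\mu}$. Let $g\in\cN$, to be chosen below. Define $v$ and $\ell$, both with positive frequencies, by
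\[
\cL v=P_+(Eg),\quad v(0)=P_+(E(0)u_0),\qquad\qquad\cL\ell=\Theta g,\quad\ell(0)=\Theta(0)u_0.
\]
Then set
\[
z=\bar Ev,\qquad y=(1-\Pi)z,\qquad u=\Pi z+\ell=z-y+\ell.
\]
By \eqref{linR} and Lemma \ref{mult},
\begin{equation}\label{pieces}
\|v\|_\cR+\|\ell\|_\cR+\|\ell_x\|_\cR+\|z\|_\cR+\|y\|_\cR+\|y_x\|_\cM\lesssim_B\|u_0\|_{H^1_\mu}+T^{\frac12}\|g\|_\cN.
\end{equation}
The definition of $\Theta$ gives $u(0)=P_+u_0$. Together with \eqref{gauge}, it also gives $\cL u=\Pi(S_\rho z-\cB z)+P_+g$. Since $z=u+y-\ell$ and $\Pi=P_+-P_+P_1$, this reads
\[
\cL u=P_+(S_\rho u+g+\cE),\qquad\cE=P_+S_\rho y-P_+S_\rho\ell-P_+P_1S_\rho z-\Pi\cB z.
\]
We estimate the four terms of $\cE$, in order, by Lemma \ref{prod}(c), Lemma \ref{prod}(a), H\"older's inequality and \eqref{B}:
\[
\|\cE\|_\cN\lesssim_B\|y_x\|_\cM+\|\ell_x\|_\cR+\|z\|_\cR\lesssim_B\|u_0\|_{H^1_\mu}+T^{\frac12}\|g\|_\cN.
\]
Now $\cE$ is linear in $(u_0,g)$. So for $T\le T(B)$ a Neumann series solves the equation $g+\cE=f$, with $\|g\|_\cN\lesssim_B\|u_0\|_{H^1_\mu}+\|f\|_\cN$. For this $g$, the function $u$ solves \eqref{equ}. Property (i) follows from \eqref{pieces}. Property (ii) holds because $y,\ell\in L^\infty_TH^2_\mu$.

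\emph{Differences.} Since $\cL\,\delta F=\delta h$ and $\partial_x\delta F=\delta\rho$, we have
\[
\|\delta F\|_{L^\infty_TH^1_\mu}\le D_0+T^{\frac12}D,\qquad\|\delta F\|_{L^\infty_TH^2_\mu}\lesssim D_0+D.
\]
Lemma \ref{fixed}(c) then yields
\[
\|\delta E(0)\|_{Z^2}\lesssim_BD_0,\qquad\|\delta E\|_{L^\infty_TZ^2}\lesssim_BD_0+D,\qquad\|\delta E\|_*\lesssim_BD_0+T^{\frac12}D.
\]
The functions $v,\ell,z,y,\cE$ are sums of multilinear expressions in $E,\bar E,\rho,h,u_0,g$. We repeat the estimates above with one factor at a time replaced by its difference. The sources for $\delta v$ and $\delta\ell$ are $O_B(D_0+D+\|\delta g\|_\cN)$ in $\cN$ and $L^2_TH^2_\mu$ respectively, and their data are $O_B(D_0)$. Also $\delta z=\delta\bar E\,v_1+\bar E_2\,\delta v$. So \eqref{linR} and the first bound of Lemma \ref{mult} give
\begin{equation}\label{dpieces}
\|\delta v\|_\cR+\|\delta\ell\|_\cR+\|\delta\ell_x\|_\cR+\|\delta z\|_\cR+\|\delta y\|_\cR\lesssim_BD_0+T^{\frac12}(D+\|\delta g\|_\cN).
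\end{equation}
The second bound of Lemma \ref{mult} controls $\|\delta y_x\|_\cM$ by $D_0+D+T^{1/2}\|\delta g\|_\cN$, and hence the same quantity controls $\|\delta\cE\|_\cN$. As $\delta g=\delta f-\delta\cE$, we get $\|\delta g\|_\cN\lesssim_BD_0+D$ for $T\le T(B)$. Inserting this in \eqref{dpieces} proves (iii).
\end{proof}

\section{Local well-posedness for the HBOS system}\label{sec4}

\subsection{Lipschitz bound and existence}\label{ssex}

Fix data $(\rho_0,q_0)$, and let $(\rho,h)$ be an admissible pair with $\rho(0)=\rho_0$. Let $q$ be given by Lemma \ref{schr}, and define $p$ and $f$ as in Section \ref{sec3}. Let $u$ be given by Proposition \ref{key}, with $u_0=\rho_0-p(0)$. By uniqueness, $u$ does not depend on the choice of $F_0$. We define
\[
\Gamma(\rho,h)=(\tilde\rho,\tilde h),\qquad\tilde\rho=2\re u+p,\qquad\tilde h=\Phi(\rho,\tilde\rho,q).
\]
By \eqref{Phi} and the equivalence preceding \eqref{equ}, the new pair is admissible, and $\tilde\rho(0)=\rho_0$. A fixed point of $\Gamma$ gives a solution of \eqref{eqrho}--\eqref{eqq}. We use the metric
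\[
\dist\big((\rho_1,h_1),(\rho_2,h_2)\big)=\|\delta\rho\|_\cR+T^{\frac14}\|\delta h\|_\cN.
\]

\begin{lemma}\label{lip}
For $j=1,2$, let $(\rho_j,h_j)$ be admissible of size at most $B$, and let $\|q_{0,j}\|_{H^1_\mu}\le B$. Suppose that $\delta\rho(0)=\psi_x$ with $\psi\in H^2_\mu$ real, and put $D_1=\|\psi\|_{H^2_\mu}+\|\delta q_0\|_{H^1_\mu}$. If $T\le T(B)$, then $\|\tilde\rho_j\|_\cR\lesssim_B1$ and
\begin{gather}
\|\delta\tilde\rho\|_\cR\lesssim_BD_1+T^{\frac12}(\|\delta\rho\|_\cR+\|\delta h\|_\cN),\label{lip1}\\
\dist\big((\tilde\rho_1,\tilde h_1),(\tilde\rho_2,\tilde h_2)\big)\le C_BD_1+\tfrac12\dist\big((\rho_1,h_1),(\rho_2,h_2)\big).\label{lip2}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from Lemmas \ref{schr} and \ref{source} and Proposition \ref{key}(i). The same two lemmas give
\[
\|\delta q\|_\cQ+\|\delta p\|_\cR\lesssim_BD_1+T^{\frac12}\|\delta\rho\|_\cR,\qquad\|\delta f\|_\cN\lesssim_BD_1+\|\delta\rho\|_\cR,
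\]
and $\|\delta u_0\|_{H^1_\mu}\lesssim_BD_1$ by the algebra property. Choose the primitives so that $\delta F_0=\psi$. Then Proposition \ref{key}(iii), with a larger $B$, gives \eqref{lip1}. The difference version of \eqref{Phi} gives $\|\delta\tilde h\|_\cN\lesssim_BD_1+\|\delta\rho\|_\cR+\|\delta\tilde\rho\|_\cR$. So \eqref{lip2} holds with $C_BT^{1/4}$ in place of $\frac12$, and it remains to take $T$ small.
\end{proof}

Now let $(r_0,q_0)$ be as in Theorem \ref{main}. Choose $\varepsilon$ so small that
\begin{equation}\label{eps}
\|r_0\|_{H^1_\mu}+\|q_0\|_{H^1_\mu}\le2R+1.
\end{equation}
The constants in the rest of this subsection depend on the data only through $R$.

The pair $(V(t)\rho_0,0)$ is admissible. For $T\le T(R)$, its size and the $\cR$ norm of the first component of its image are at most some $B_0=B_0(R)$. Let $B_1=B_0+1$. Let $B_2=B_2(R)$ be the bound on $\Phi$ given by \eqref{Phi} and Lemma \ref{schr} when $\|\rho\|_\cR,\|\tilde\rho\|_\cR\le B_1$. The admissible pairs with
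\[
\rho(0)=\rho_0,\qquad\|\rho\|_\cR\le B_1,\qquad\|h\|_\cN\le B_2
\]
form a nonempty complete metric space. Comparing such a pair with $(V(t)\rho_0,0)$ in \eqref{lip1}, we find $\|\tilde\rho\|_\cR\le B_0+C_RT^{1/2}\le B_1$ for $T\le T(R)$. Then $\|\tilde h\|_\cN\le B_2$, so $\Gamma$ preserves the space. By \eqref{lip2} with $D_1=0$, it is a contraction.

Its fixed point solves \eqref{eqrho}--\eqref{eqq}, with $\rho\in\cR$ and $h\in\cN$. Lemma \ref{schr} with $\sigma=1+s'-s$ gives $q\in\cQ^\sigma$. This proves \eqref{c1} and the two $L^2_xL^\infty_T$ bounds in \eqref{c2}.

\subsection{Regularity of the solution}\label{ssreg}

We verify the rest of \eqref{c2} and \eqref{c3}. Given $g$ on $[0,T]$, reflect $V(-t)g(t)$ evenly across $t=0$ and $t=T$, cut it off smoothly, and apply $V(t)$. This extension of $g$ lies in $X^{\sigma,0}$ if $g\in L^2_TH^\sigma$, and in $X^{\sigma,1}$ if also $\cL g\in L^2_TH^\sigma$. The same holds for $U(t)$ and $Y^{\sigma,1}$.

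Since $\cL\rho=h_x\in L^2_TH^{s-1}$, the extension of $\rho$ lies in $X^{s,0}\cap X^{s-1,1}\subset X^{s-\theta,\theta}\subset X^{s-2\theta,\theta}$. Since $\rho q\in L^2_TH^s$, we have $q\in Y^{s,1}_T$.

By Proposition \ref{key}(ii) and Lemma \ref{source},
\begin{equation}\label{structure}
P_+\rho-\bar Ev\in L^\infty_TH^{s+1},\qquad v=P_+v\in C([0,T];H^s),\qquad\cL v\in L^2_TH^s.
\end{equation}
In particular, $v\in L^4_TW^{s,4}_x$ by \eqref{lin4}. All $x$-derivatives of $P_1\bar E$ are bounded, and $(1-P_1)\bar E\in L^\infty_TH^{s+1}$. As $W^{s,4}$ is an algebra containing $H^{s+1}$, we conclude that $\rho\in L^4_TW^{s,4}_x$.

Finally, $w=i\Pi(E\rho)$, so that
\[
\tilde w:=w-i\Pi v=i\Pi(EP_-\rho)+i\Pi\big(E(P_+\rho-\bar Ev)\big)\in L^\infty_TH^{s+1}
\]
by Lemma \ref{fixed} and \eqref{structure}. By \eqref{eqE}, $\cL w=\partial_x\Pi(E\nu)$. Every term of $\nu$ other than $-2bP_-\rho_x$ belongs to $L^2_TH^s$. For that term, Lemma \ref{fixed} gives
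\[
\Pi(EP_-\rho_x)=\partial_x\Pi(EP_-\rho)-i\Pi(E\rho P_-\rho)\in L^\infty_TH^s.
\]
Hence $\cL\tilde w\in L^2_TH^{s-1}$, and $\tilde w$ has an extension in $X^{s+1,0}\cap X^{s-1,1}$. Splitting the sum at $L=N^2$, we get
\[
\sum_LL^{\frac12}\|P_NQ_L\tilde w\|_{L^2}\lesssim N\|P_N\tilde w\|_{X^{0,0}}+N^{-1}\|P_N\tilde w\|_{X^{0,1}}.
\]
Thus $\tilde w\in X^{s,\frac12,1}_T$. Since $\Pi v\in X^{s,1}_T\subset X_T^{s,\frac12,1}$, this proves \eqref{c3}.

\subsection{Uniqueness}\label{ssuniq}

It suffices to take $s=1$. We first prove uniqueness among solutions with $\rho\in\cR$ and $q\in C([0,T];H^1)$. For such a solution, the pair $(\rho,\Phi(\rho,\rho,q))$ is admissible by \eqref{Phi}. By the uniqueness statements in Lemma \ref{schr} and Proposition \ref{key}, it is a fixed point of $\Gamma$ on a short time interval. So two such solutions with the same data agree on a short interval, by \eqref{lip2}. The length of this interval depends only on their norms on $[0,T]$, so finitely many steps cover $[0,T]$. In particular, the solution of Subsection \ref{ssex} does not depend on $\varepsilon$.

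It remains to show that a solution satisfying \eqref{c1}--\eqref{c3} has $\rho\in\cK_\mu$. Write an extension of $w$ as $\int e^{it\tau}V(t)w_\tau\,d\tau$. By \eqref{free} and the Cauchy-Schwarz inequality in $\tau$,
\[
N\|P_Nw\|_\cK\lesssim\int\|P_Nw_\tau\|_{L^2}\,d\tau\lesssim\sum_LL^{\frac12}\|P_NQ_Lw\|_{L^2}.
\]
Hence $w\in\cK_\mu$. Also, $E=e^{iF}\in L^\infty_TZ^2$ and $w\in L^\infty_TH^1$, by Lemma \ref{fixed}(c). From $i\rho=\bar EE_x$ we obtain
\[
i\Pi\rho=\Pi(\bar Ew)+\Pi\big(\bar E(1-\Pi)E_x\big).
\]
The first term is in $\cK_\mu$ by \eqref{multK}. The second is in $L^\infty_TH^2\subset\cK_\mu$ by Lemma \ref{fixed}(b). Therefore $\rho=2\re\Pi\rho+P_1\rho\in\cK_\mu$.

\begin{remark}
Adding a real $C^1$ function of $t$ to $F$ multiplies $w$ by a unimodular $C^1$ function of $t$. This affects neither of the last two subsections, so the normalization of the primitive in \eqref{c3} plays no role.
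\end{remark}

\subsection{Continuity of the flow map}

Decrease $T$ so that Subsection \ref{ssex} also applies with $s+2$ in place of $s$. Let $\phi^n=(r_0^n,q_0^n)\to\phi=(r_0,q_0)$ in $H^s\times H^{s'}$, all with $H^1\times H^1$ norm at most $R$. Fix one $\varepsilon$ for which all these data satisfy \eqref{eps}. Their truncations by $P_{\le N}$ then satisfy it too. We write $\rho[\phi]$ for the function $\rho$ with data $\phi$, and $\|\phi\|$ for the norm in $H^1_\mu\times H^1_\mu$.

\emph{Data with the same low frequencies.} The function $(1-P_{\le N})r_0$ has a primitive whose $H^2_\mu$ norm is at most $C\|(1-P_{\le N})r_0\|_{H^1_\mu}$. Applying \eqref{lip2} to the two fixed points gives
\begin{equation}\label{cont1}
\|\rho[\phi]-\rho[P_{\le N}\phi]\|_\cR\lesssim_R\|(1-P_{\le N})\phi\|,
\end{equation}
and likewise for each $\phi^n$.

\emph{Comparison with a smooth solution.} Fix $N$. Let the indices $1$ and $2$ refer to the solutions with data $P_{\le N}\phi^n$ and $P_{\le N}\phi$, and put $u_j=P_+(\rho_j-p_j)$. By existence at regularity $s+2$ and uniqueness, $h_2\in L^2_TH^{s+2}$. Hence $\partial_xP_+\rho_2\in\cR$ by \eqref{linR}, and $\partial_xu_2\in\cR$ by Lemma \ref{source}. Subtracting the two equations \eqref{equ}, we get
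\[
\cL\,\delta u=P_+\big(S_{\rho_1}\delta u+S_{\delta\rho}u_2+\delta f\big),
\]
where $\|S_{\delta\rho}u_2\|_\cN\lesssim\|\delta\rho\|_\cR\|\partial_xu_2\|_\cR$ by Lemma \ref{prod}(a). Apply Proposition \ref{key}(i) and Lemmas \ref{schr} and \ref{source} on an interval $[t_0,t_0+T']\subset[0,T]$. With the norms taken on that interval, we obtain
\[
\|\delta\rho\|_\cR+\|\delta q\|_\cQ\lesssim_R\|(\delta\rho,\delta q)(t_0)\|+\sqrt{T'}\,\big(1+\|\partial_xu_2\|_\cR\big)\|\delta\rho\|_\cR.
\]
The last term is absorbed for some $T'>0$ independent of $n$ and $t_0$. After finitely many steps,
\begin{equation}\label{cont2}
\|\rho[P_{\le N}\phi^n]-\rho[P_{\le N}\phi]\|_\cR\le C_{N,\phi}\|\phi^n-\phi\|.
\end{equation}

By \eqref{cont1} and \eqref{cont2}, $\limsup_n\|\rho[\phi^n]-\rho[\phi]\|_\cR\lesssim_R\|(1-P_{\le N})\phi\|$. The right side tends to $0$ as $N\to\infty$, so $\rho[\phi^n]\to\rho[\phi]$ in $\cR$. Lemma \ref{schr} with $\sigma=1+s'-s$ then gives the convergence of the second components in $C([0,T];H^{s'})$. The proof of Theorem \ref{main} is complete.\qed

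\subsection{Global well-posedness}\label{ssglobal}

Consider first smooth solutions. In terms of the $L^2$ gradients of $I_1$, the system reads $r_t=-\partial_x\nabla_rI_1$ and $iq_t=\nabla_{\bar q}I_1$, so $I_1$ is conserved. We have seen that $\partial_t|q|^2$ is an $x$-derivative, so $I_2$ is conserved. So is $I_3$, because
\[
\frac12\frac d{dt}\int r^2dx=\beta\int r\,\partial_x|q|^2dx=-\frac d{dt}\im\int\bar qq_x\,dx.
\]
By Theorem \ref{main} and approximation of the data, all three laws hold for $H^1\times H^1$ solutions.

Let $a<0$, $\gamma(t)=\|(r,q)(t)\|_{H^1\times H^1}$ and $\kappa=\gamma(0)\le1$. From $I_2$ and $I_3$ we get $\|r\|_{L^2}^2+\|q\|_{L^2}^2\lesssim\kappa^2+\kappa\gamma$. The two leading terms of $I_1$ have the same sign, so
\[
\|r_x\|_{L^2}^2+\|q_x\|_{L^2}^2\lesssim\kappa^2+\|r\|_{L^2}\|r_x\|_{L^2}+\gamma^3.
\]
Young's inequality yields $\gamma^2\lesssim\kappa^2+\gamma^3$. If $\kappa$ is small, a continuity argument gives $\gamma(t)\lesssim\kappa$ as long as the solution exists. The time in Theorem \ref{main} depends on the data only through the $H^1\times H^1$ norm, so the solution extends to all $t>0$. The symmetry $(r,q)(x,t)\mapsto(r,\bar q)(-x,-t)$ covers $t<0$. This proves Theorem \ref{global}.\qed

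\end{document}
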